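\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbb H}

\begin{document}

\title[Attractor dimension for liquid crystals]
{The Dimension of the Global Attractor for Liquid Crystals on Riemannian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes Ginzburg-Landau system for nematic liquid crystals on
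an arbitrary compact surface. It is globally well-posed in the energy space, and
it has a smooth global attractor once the momenta of the Killing fields are
fixed. The dimension of the attractor is $O(\epsilon^{-2})$, where $\epsilon$ is
the penalization parameter, and this order is attained on every closed surface.
On closed flat surfaces, and on the round sphere in an explicit range of
parameters, we find the dimension exactly: for every $\epsilon$, the Hausdorff
and box dimensions both equal the number of eigenvalues of the rough Laplacian
below $\epsilon^{-2}$. The proof rests on a general bound for the box dimension
of gradient-like attractors, obtained from Yomdin's reparametrization method.
Finally, we show that the exact formula can fail for metrics arbitrarily close
to a flat one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The molecules of a nematic liquid crystal flow as in a liquid, but they keep a
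locally preferred direction. The state of the material is therefore a velocity
$u$ together with a director $d$. In this paper we count the degrees of freedom
that survive in the long-time motion of such a material on a surface.

Let $(M,g)$ be a smooth, compact, connected surface with smooth, possibly empty,
boundary, and let $h$ be a smooth unit section of $TM$ along $\partial M$. We
consider the following system for two vector fields $u$ and $d$:
\begin{subequations}\label{lc}
\begin{gather}
u_t+\nabla_uu=-\operatorname{grad}p+\nu\Div\Def u
 -\lambda\Div(\nabla d^T\cdot\nabla d),\qquad \operatorname{div}u=0,\label{lc.a}\\
d_t+\nabla_ud=\gamma\big(\hat\Delta d-f(d)\big),\qquad
 f(d)=\epsilon^{-2}(|d|^2-1)d,\label{lc.b}\\
u=0,\quad d=h\quad\text{on }\partial M.
\end{gather}
\end{subequations}
Here $\Def u=\frac12(\nabla u+\nabla u^T)$, $\hat\Delta=-\nabla^*\nabla$, and
$\nu,\lambda,\gamma,\epsilon$ are positive constants.

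In Euclidean domains this is the model of Lin and Liu \cite{LL}. Shkoller
\cite{S} extended it to manifolds. His main theorem gives global solutions and a
compact global attractor in dimension two, for data more regular than the energy
class; on closed surfaces he assumes $\chi(M)\neq0$ and a pointwise bound on the
initial director. For planar domains, Wu \cite{W} proved that each solution
converges to an equilibrium, and Bosia \cite{B} obtained finite-dimensional
attractors for weak solutions. Finite dimensionality was proved for a periodic
model with stretching by Grasselli and Wu \cite{GW}, and for regularized models
on manifolds by Gal and Tebou \cite{GT}. We know of no earlier result that gives
the dimension for (\ref{lc}), or its order as $\epsilon\to0$.

\medskip\noindent
{\bf Results.} Let $N(\epsilon)$ be the number of eigenvalues of $-\hat\Delta$
strictly below $\epsilon^{-2}$, counted with multiplicity. Weyl's law gives
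$N(\epsilon)\sim|M|/(2\pi\epsilon^2)$.

In Sections \ref{sec_local} and \ref{sec_energy} we prove global well-posedness
in the energy space on every surface (Theorem \ref{thm1}). The projection $X$ of
$u$ onto the Killing fields is conserved, and there is a smooth global attractor
$\cA_X$ for each $X$. An attractor for the whole phase space exists if and only
if there are no nonzero Killing fields satisfying the boundary condition. On the
round sphere, the attractor statement of \cite{S} must therefore be read with
$X$ fixed. The role of Killing fields for the Navier-Stokes equations alone is
well known; see \cite{PSW}.

In Section \ref{sec_order} we show that $\dim_B\cA_X\le C\epsilon^{-2}$, and that
this order is sharp on every closed surface (Theorem \ref{thm2}). This step uses
the volume contraction method of Constantin, Foias and Temam \cite{T} and the
unstable manifold method of Babin and Vishik \cite{BV}.

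Volume contraction cannot give the right constant, because it counts weakly
stable directions along with unstable ones. For a gradient system with
hyperbolic equilibria, the Hausdorff dimension of the attractor is the largest
dimension of an unstable manifold \cite{BV}. The box dimension is more delicate,
since unstable and stable manifolds may meet in a complicated way. An upper
bound is given in \cite{BCCL}, and Ilyin, Kostianko and Zelik
\cite[Section 6]{IKZ} single out this issue as a problem for damped wave
equations. In Section \ref{sec_box} we prove that for $C^\infty$ maps whose
orbits have bounded length, the box dimension is at most the largest dimension
of a center-unstable space (Theorem \ref{thm3}). Neither hyperbolicity nor
transversality is needed. The main tool is the method of Yomdin \cite{Y} and
Gromov \cite{G}.

Section \ref{sec_exact} contains the main result (Theorem \ref{thm4}). If $M$ is
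closed and flat, or if $M$ is a round sphere and $\lambda<48\nu\gamma$, then
\begin{equation}\label{main}
\dim_H\cA_0=\dim_B\cA_0=N(\epsilon)\qquad\text{for every }\epsilon>0 .
\end{equation}
For flat surfaces with boundary, which include the planar domains of \cite{LL},
the dimension is determined up to the nullity of the equilibria.

It is natural to ask whether (\ref{main}) holds on all closed surfaces. In
Section \ref{sec_curved} we show that it does not (Theorem \ref{thm5}). Whether
it holds asymptotically as $\epsilon\to0$ on every closed surface is left open.

\bigskip\noindent
{\bf Notation and Interpolation Inequalities.}
We write $|\cdot|$ for the pointwise norm, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Let $W^0$ be
the space of divergence-free $L^2$ fields tangent to $\partial M$, let $P$ be the
orthogonal projection onto $W^0$, and let $W^1=W^0\cap H^1_0$. If $M$ is closed,
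then $H^1_0=H^1$. The operator $\hat\Delta$ carries Dirichlet conditions. Let
$\bar h$ solve $\hat\Delta\bar h=0$ with boundary value $h$, and put $\bar h=0$
if $M$ is closed. We identify $(u,d)$ with $z=(u,d-\bar h)$ and use the spaces
$$\cH=W^0\times H^1_0,\qquad V=W^1\times(H^2\cap H^1_0),\qquad V'=(W^1)'\times L^2.$$
The Hausdorff dimension $\dim_H$ and the upper box dimension $\dim_B$ are taken
in $\cH$.

Let $\cK=\{X\in W^1:\Def X=0\}$, let $\Pi$ be the $L^2$ projection onto $\cK$,
and let $\cH_X=\{z\in\cH:\Pi u=X\}$. If $\partial M\ne\emptyset$, then
$\cK=\{0\}$. With $K$ the Gauss curvature, every $u\in W^1$ satisfies
$2\|\Def u\|^2=\|\nabla u\|^2-\int K|u|^2$. By Rellich's theorem this gives
Korn's inequality
\begin{equation}\label{korn}
\|u-\Pi u\|_{H^1}\le C\|\Def u\|.
\end{equation}
We also use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{gn}
\|v\|_{L^4}^2\le C\|v\|\,\|v\|_{H^1},\qquad
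\|\nabla d\|_{L^4}^2\le C\|d\|_{L^\infty}\|d\|_{H^2}.
\end{equation}
Constants may depend on $M,h,X,\nu,\lambda,\gamma$ and $\epsilon$. In Section
\ref{sec_order}, and in (\ref{onA}) and (\ref{diss}), they are uniform for
$0<\epsilon\le1$.

\section{Local Well-posedness}\label{sec_local}

The operator $\bA=\operatorname{diag}(1-\nu P\Div\Def,\,1-\gamma\hat\Delta)$ is
positive and self-adjoint on $\cH$, for an equivalent inner product, and its form
domain is $V$. The system (\ref{lc}) reads $z_t+\bA z=B(z)$, where
$$B(z)=z-\big(P\Div(u\otimes u+\lambda\nabla d^T\cdot\nabla d),\
\nabla_ud+\gamma f(d)\big).$$
Put $Y_T=L^2(0,T;V)\cap H^1(0,T;V')$.

\begin{prop}\label{prop1}
For each $z_0\in\cH$ there is a unique maximal solution, which lies in $Y_T$ for
all $T<T_*(z_0)$. If $T_*<\infty$, then
$z\notin L^\infty(0,T_*;\cH)\cap L^2(0,T_*;V)$. For every $s$, the map
$(t,z_0)\mapsto z(t)$ is $C^\infty$ from $\{0<t<T_*(z_0)\}$ into
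$H^s\times H^{s+1}$.
\end{prop}

\begin{proof}
Let $[z]$ be the norm of $L^4\times W^{1,4}$. H\"older's inequality gives
$$\|B(z)-B(z')\|_{V'}\le C(1+[z]+[z'])[z-z']
+C(1+\|z\|_\cH+\|z'\|_\cH)^2\|z-z'\|_\cH .$$
The map $z\mapsto(z_t+\bA z,z(0))$ is an isomorphism from $Y_T$ onto
$L^2(0,T;V')\times\cH$. By (\ref{gn}), its inverse is bounded into
$C([0,T];\cH)\cap L^4(0,T;L^4\times W^{1,4})$, uniformly for $T\le1$. The
$L^4(0,T)$ norm of $[e^{-t\bA}z_0]$ tends to zero with $T$, so the contraction
mapping theorem gives a local solution.

The same estimate, used on short subintervals, gives uniqueness in $Y_T$. It
also shows that $w\mapsto(w_t+\bA w-B'(z)w,w(0))$ is invertible for every
$z\in Y_T$. If $z\in L^\infty(0,T_*;\cH)\cap L^2(0,T_*;V)$, then
$B(z)\in L^2(0,T_*;V')$, so $z\in Y_{T_*}$ and $z$ can be continued.

For smoothness we use Angenent's scaling argument \cite{A}. The map $B$ is a
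continuous polynomial from $Y_T$ to $L^2(0,T;V')$. The implicit function theorem,
applied to $z_t+\tau(\bA z-B(z))=0$, shows that $z(\tau\,\cdot)\in Y_T$ is a
smooth function of $(\tau,z_0)$. Hence $(t\partial_t)^kz\in L^2(0,T;V)$ depends
smoothly on $z_0$ for every $k$, and the assertion holds for $s=1$. Now
$H^1\cdot H^1\subset H^{3/4}$, and $H^s$ is an algebra for $s>1$. Elliptic
regularity in $\bA z=B(z)-z_t$ therefore raises $s$ step by step.
\end{proof}

\section{Basic Energy Laws and Global Attractors}\label{sec_energy}

Set $F(d)=(|d|^2-1)^2/(4\epsilon^2)$, $\mu=\hat\Delta d-f(d)$, and
\begin{gather*}
\mathcal E(d)=\int_M\Big(\tfrac12|\nabla d|^2+F(d)\Big),\qquad
E=\tfrac12\|u\|^2+\lambda\mathcal E(d),\\
\cD=\nu\|\Def u\|^2+\lambda\gamma\|\mu\|^2,\qquad
\cR(v,d)=\int_M\sum_ig\big(R(e_i,v)d,\nabla_{e_i}d\big).
\end{gather*}
Here $\{e_i\}$ is a local orthonormal frame and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Commuting derivatives, and using
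that $\frac12v(|\nabla d|^2)$ and $v(F(d))$ integrate to zero, we find
\begin{equation}\label{force}
\langle\Div(\nabla d^T\cdot\nabla d),v\rangle
=\langle\mu,\nabla_vd\rangle+\cR(v,d),\qquad v\in W^1 .
\end{equation}
The energy law below is that of \cite{S}.

\begin{lemma}\label{lemma1}
Along every solution, $\Pi u$ is constant, and for $t>0$,
\begin{equation}\label{law}
|d(t)|^2\le\big(1-e^{-2\gamma t/\epsilon^2}\big)^{-1},\qquad
\frac{dE}{dt}+\cD=-\lambda\cR(u,d).
\end{equation}
\end{lemma}

\begin{proof}
Up to a gradient, $u_t$ is the divergence of a symmetric tensor, while $\nabla X$
is skew for $X\in\cK$. So $\langle u_t,X\rangle=0$.

The function $y=|d|^2$ satisfies
$y_t+u(y)-\gamma\Delta y\le2\gamma\epsilon^{-2}(1-y)y$, and $y=1$ on
$\partial M$. Compare it, for $t>t_0>0$, with
$(1-e^{-2\gamma(t-t_0)/\epsilon^2})^{-1}$, and let $t_0\to0$.

For the energy law, pair (\ref{lc.a}) with $u$ and (\ref{lc.b}) with
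$-\lambda\mu$, and use (\ref{force}).
\end{proof}

\begin{thm}\label{thm1}
The system (\ref{lc}) defines a global semigroup $S(t)$ on $\cH$. For each
$X\in\cK$, its restriction to $\cH_X$ has a global attractor $\cA_X$. This set is
compact, and attracts the bounded subsets of $\cH_X$, in every space
$H^s\times H^{s+1}$. Orbits in $\cA_X$ satisfy
\begin{equation}\label{onA}
|d|\le1,\qquad E\le C\epsilon^{-2},\qquad
\int_0^T\cD\,dt\le C\epsilon^{-2}(T+1).
\end{equation}
There is a global attractor in all of $\cH$ if and only if $\cK=\{0\}$.
\end{thm}

\begin{proof}
We have $|\cR(u,d)|\le C\|d\|_{L^\infty}\|u\|\|\nabla d\|$. Lemma \ref{lemma1}
thus gives $E'+\cD\le C(1+t^{-1/2})E$. Since $t^{-1/2}$ is integrable at zero, $z$
is bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;V)$, uniformly for bounded data. By
Proposition \ref{prop1}, the solution is global.

For $t\ge\epsilon^2/\gamma$ we have $|d|\le2$. Pairing $\mu$ with $d-\bar h$ gives
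$\|\nabla d\|^2\le C(\|\mu\|+\epsilon^{-2})$. On $\cH_X$, (\ref{korn}) gives
$\|u\|^2\le C(1+\cD)$. Hence
$\lambda|\cR(u,d)|\le C(1+\cD^{1/2})(\cD^{1/4}+\epsilon^{-1})$, and Young's
inequality yields
\begin{equation}\label{diss}
E'+\tfrac12\cD\le C\epsilon^{-2},\qquad E\le C(\cD+\epsilon^{-2}).
\end{equation}
So $\cH_X$ contains a bounded absorbing set.

The second component of $B(z)$ vanishes on $\partial M$, because $u=0$ and
$|h|=1$ there. By (\ref{gn}), as long as $\|z\|_\cH$ is bounded,
$$\|B(z)\|_\cH\le C(1+\|z\|_V)(1+\|\bA z\|_\cH)^{1/2}.$$
Pairing the equation with $\bA z$, we see that $y=\|z\|_V^2$ satisfies
$y'\le C(1+y)^2$. Since $y$ is integrable, the uniform Gronwall lemma shows that
$S(1)$ maps bounded subsets of $\cH$ to bounded subsets of $V$. The attractor
therefore exists \cite[Theorem I.1.1]{T}. The assertions in $H^s\times H^{s+1}$
follow because $S(1)$ is continuous from $\cH$ into that space. The bounds
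(\ref{onA}) follow by applying (\ref{law}) and (\ref{diss}) to complete orbits.

Finally, if $\cK\ne\{0\}$, then $M$ is closed. For $X\in\cK$ we have
$\nabla_XX=-\frac12\operatorname{grad}|X|^2$, so the points $(X,0)$ form an
unbounded set of equilibria.
\end{proof}

\section{The Order of the Dimension}\label{sec_order}

By Proposition \ref{prop1}, $S(1)$ is smooth and has compact derivative. Each
equilibrium in $\cH_X$ therefore has a smooth local unstable manifold. Its
dimension is the number of eigenvalues of $DS(1)$ of modulus greater than one,
and it lies in $\cA_X$ \cite{BV}.

\begin{thm}\label{thm2}
On every compact surface, $\dim_B\cA_X\le C\epsilon^{-2}$ for $0<\epsilon\le1$.
If $M$ is closed, then $\dim_H\cA_0\ge N(\epsilon)$ for all $\epsilon>0$, and for
every $X\in\cK$,
$$\liminf_{\epsilon\to0}\ \epsilon^2\dim_H\cA_X\ge\frac{|M|}{2\pi}.$$
\end{thm}

\begin{proof}
The linearization along an orbit in $\cA_X$ is $w_t=\mathbf Lw$, where
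$w=(v,e)\in\cH_0$ and
\begin{align*}
v_t&=P\big[\nu\Div\Def v-\nabla_uv-\nabla_vu
 -\lambda\Div(\nabla d^T\cdot\nabla e+\nabla e^T\cdot\nabla d)\big],\\
e_t&=\gamma\hat\Delta e-\gamma f'(d)e-\nabla_ue-\nabla_vd .
\end{align*}
Put $\Phi=(v,\nabla e,e/\epsilon)$ and give $\cH_0$ the equivalent norm
$\|\Phi\|$. Then
$$(\mathbf Lw,w)=\langle v_t,v\rangle+\langle e_t,-\hat\Delta e+\epsilon^{-2}e\rangle.$$
By (\ref{korn}) and elliptic regularity, the two diffusion terms contribute
$$-\nu\|\Def v\|^2-\gamma\|\hat\Delta e\|^2-\gamma\epsilon^{-2}\|\nabla e\|^2
\le-c\|\Phi\|_{H^1}^2+C\|\Phi\|^2 .$$
Let $U=|u|^2+|\nabla d|^2+\epsilon^{-2}$. Integrate by parts in the stress term
and in $\langle\nabla_vu,v\rangle$, and use $|f'(d)|\le2\epsilon^{-2}$. Each
remaining term is then at most $C\int(U^{1/2}|\Phi||\nabla\Phi|+U|\Phi|^2)$.
Hence
$$(\mathbf Lw,w)\le-c\|\Phi\|_{H^1}^2+C\int_MU|\Phi|^2 .$$

Let $w_1,\dots,w_m$ be orthonormal, and put $\varrho=\sum_j|\Phi_j|^2$. The
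Lieb-Thirring inequality, in the form of \cite{GMT} and \cite[Appendix]{T},
states that $\|\varrho\|^2\le C\sum_j\|\Phi_j\|_{H^1}^2$. Since also
$m^2\le|M|\|\varrho\|^2$,
$$\sum_j(\mathbf Lw_j,w_j)\le-c\|\varrho\|^2+C\|U\|\|\varrho\|\le-cm^2+C\|U\|^2 .$$
By (\ref{gn}) and (\ref{onA}),
$\|U\|^2\le C(\epsilon^{-2}\cD+\epsilon^{-4})$, and the long-time average of this
is at most $C\epsilon^{-4}$. The trace theorem \cite[Chapters V and VI]{T} says
that if the long-time averages of all $m$-dimensional traces are at most
$-am^2+b$, uniformly on the attractor, then $\dim_B\le2+2\sqrt{2b/a}$. This
proves the upper bound.

Now let $M$ be closed. At the equilibrium $(X,0)$ the linearization is block
diagonal, and its director block is
$\gamma[\epsilon^{-2}-(-\hat\Delta+\gamma^{-1}\nabla_X)]$. For $X=0$ it has
exactly $N(\epsilon)$ positive eigenvalues. In general,
$-\hat\Delta+\gamma^{-1}\nabla_X$ is a first-order perturbation of $-\hat\Delta$
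that does not depend on $\epsilon$. By Keldysh's theorem
\cite[Chapter V, \S11]{GK}, it has $(1+o(1))N(\epsilon)$ eigenvalues of modulus
less than $\epsilon^{-2}$. The unstable manifold of $(X,0)$ gives both lower
bounds.
\end{proof}

\section{Box Dimension for Smooth Gradient-like Maps}\label{sec_box}

In this section $\bH$ is a real Hilbert space, $\Psi:\bH\to\bH$ is a $C^\infty$
map, and $\cA$ is a compact set with $\Psi(\cA)=\cA$. Fix an integer $N\ge0$ and
put $I=[0,1]^N$. Choose $r_0>0$ and $L\ge2$ so that $\|D\Psi\|\le L$ within
distance $r_0$ of $\cA$.

\begin{thm}\label{thm3}
Assume the following.
\begin{enumerate}
\item[(i)] For some metric $\mathsf d$ inducing the topology of $\cA$,
$$\sup_{x\in\cA}\ \sum_{j\ge0}\mathsf d(\Psi^{j+1}x,\Psi^jx)<\infty.$$
\item[(ii)] Each fixed point $p\in\cA$ satisfies one of two conditions.
\begin{enumerate}
\item[(a)] There is a closed $D\Psi(p)$-invariant splitting
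$\bH=\bH_+\oplus\bH_-$ with $\dim\bH_+\le N$, such that the spectrum on $\bH_+$
lies in $\{|\zeta|\ge1\}$ and the spectrum on $\bH_-$ lies in $\{|\zeta|<1\}$.
\item[(b)] A neighborhood of $p$ in $\cA$ lies in the image of a smooth map
$I\to\bH$.
\end{enumerate}
\end{enumerate}
Then $\dim_B\cA\le N$.
\end{thm}

The idea is that every point of $\cA$ lies within $2^{-n}$ of the image of one of
finitely many $N$-dimensional cubes after $O(n)$ iterations, and that these
images fold only subexponentially. The first lemma is Yomdin's local estimate
\cite{Y,G}. We include the proof to show that it holds in infinite dimensions.

\begin{lemma}\label{yomdin}
For every $\eta>0$ there is $\rho>0$ with the following property. For each smooth
$\sigma:I\to\bH$ there is $C$ such that, for all $x\in\cA$, $n\ge0$ and $0<r<1$,
the set
$$\{\Psi^n\sigma(s):\ \|\Psi^j\sigma(s)-\Psi^jx\|\le\rho\text{ for }0\le j\le n\}$$
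can be covered by $Ce^{\eta n}r^{-N}$ balls of radius $r$.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Fix $k\geq 1$, and call a $C^k$ map on $I$ a \emph{chart}
if its derivatives of orders $1,\dots,k$ have norm at most one. The constants
$c_i$ below depend only on $N$ and $k$.

We use the Yomdin-Gromov algebraic lemma \cite{G,Bu}. It states that a closed
semialgebraic subset of $[-2,2]^l$ of dimension at most $N$ is a union of images
of charts, whose number is bounded in terms of $l$, $k$, and the number and
degrees of the defining polynomials. A polynomial $\mathsf P:I\to\bH$ of degree
less than $k$ takes its values in a subspace of dimension at most
$\binom{N+k}{k}$. Applying the algebraic lemma to its graph, we cover
$\{\|\mathsf P\|\le2\}$ by the images of at most $c_0$ charts $\phi:I\to I$ for
which $\mathsf P\circ\phi$ is also a chart.

Let $\mathbb B$ be the closed unit ball of $\bH$. Suppose that $G$ has
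derivatives of orders $1,\dots,k$ bounded by $\mathsf M\ge1$ on
$(1+\sqrt N)\mathbb B$, and that $\tau$ is a chart whose image meets $\mathbb B$.
We claim that $G\tau(I)\cap\mathbb B$ is covered by the images of at most
$c_1\mathsf M^{N/k}$ charts.

Indeed, $\|D^k(G\circ\tau)\|\le c_2\mathsf M$. Divide $I$ into at most
$c_3\mathsf M^{N/k}$ equal cubes and rescale each one to $I$, so that the
resulting maps $\theta$ satisfy $\|D^k\theta\|\le N^{-k/2}$. Let $\mathsf P$ be
the Taylor polynomial of $\theta$ of degree $k-1$ at the origin. The derivatives
of $\theta-\mathsf P$ of orders $0,\dots,k$ have norm at most one. Thus
$\{\|\theta\|\le1\}\subset\{\|\mathsf P\|\le2\}$. For the charts $\phi$ above,
the derivatives of $\theta\circ\phi$ of orders $1,\dots,k$ are bounded by $c_4$.
One more subdivision, into a bounded number of cubes, proves the claim.

Now choose $k$ with $(N/k)\log L\le\eta/2$, and then $q$ with
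$(\log c_1)/q\le\eta/2$. Put
$$G_j(w)=\rho^{-1}\big[\Psi^q(\Psi^{jq}x+\rho w)-\Psi^{(j+1)q}x\big].$$
The derivatives of $\Psi^q$ up to order $k$ are bounded near $\cA$, and
$D^iG_j$ carries a factor $\rho^{i-1}$. For small $\rho$, independent of $x$, the
claim therefore applies to every $G_j$ with $\mathsf M=L^q$.

The image of $\rho^{-1}(\sigma-x)$ is covered by $C$ charts. Each application of
a map $G_j$, followed by intersection with $\mathbb B$, multiplies the number of
charts by at most $e^{\eta q}$. After $\lfloor n/q\rfloor$ steps there are at
most $Ce^{\eta n}$ charts. Each is $1$-Lipschitz, and the remaining iterations of
$\Psi$ are $L^q$-Lipschitz. The lemma follows.
\end{proof}

\begin{lemma}\label{shadow}
Let $p$ satisfy (a) or (b). There are $\rho_p,C_p>0$, $\kappa_p\in(0,1)$ and a
smooth map $\sigma_p:I\to\bH$ with the following property. For every orbit
$x_0,\dots,x_n$ in $\cA\cap B(p,\rho_p)$ there is $y\in\sigma_p(I)$ such that
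$\|\Psi^jy-x_j\|\le C_p\kappa_p^j$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
In case (b), take $y=x_0$. In case (a) we use the Lyapunov-Perron method. Let
$T=D\Psi(p)$, let $P_\pm$ be the projections of the splitting, and let $\kappa<1$
exceed the spectral radius of $T$ on $\bH_-$. Then
$$\Gamma=\sum_{k\ge0}\kappa^{-k-1}\|T^kP_-\|+\sum_{k\ge1}\kappa^{k-1}\|T^{-k}P_+\|<\infty .$$
Put $G_i(w)=\Psi(x_i+w)-\Psi(x_i)-Tw$. If $\rho_p$ is small, then $G_i$ has
Lipschitz constant at most $1/(2\Gamma)$ on $\|w\|\le2\Gamma\rho_p$. Consider the
equations
\begin{align*}
w_j=-T^jP_-(x_0-p)&+\sum_{0\le i<j}T^{j-1-i}P_-G_i(w_i)\\
&-\sum_{j\le i<n}T^{j-1-i}P_+G_i(w_i),\qquad0\le j\le n .
\end{align*}
The right side is a contraction of the ball of radius $2\Gamma\rho_p$ for the
norm $\max_j\kappa^{-j}\|w_j\|$. Its fixed point satisfies
$x_{j+1}+w_{j+1}=\Psi(x_j+w_j)$, and $y=x_0+w_0$ lies in a fixed bounded subset
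of $p+\bH_+$. Let $\sigma_p$ be an affine map whose image contains that subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By (i) and compactness, for each $\rho>0$ there is $m(\rho)$ such that every
orbit segment in $\cA$ splits into at most $m(\rho)$ blocks of consecutive points,
each of diameter less than $\rho$. We use this fact twice.

\emph{Step 1: a long stay near one fixed point.} Cover the fixed points in $\cA$
by finitely many balls $B(p,\rho_p/2)$. Let $\kappa$ and $C_0$ be the largest of
the corresponding $\kappa_p$ and $C_p$. Choose $\rho_*<\min\rho_p/2$ so small that
every $x\in\cA$ with $\|\Psi x-x\|<\rho_*$ lies in one of these balls. Put
$m=m(\rho_*)$, and choose an integer $b$ with $\kappa^bL\le\frac12$.

Let $n$ be large, and put $t_i=(b+1)^in$ for $0\le i\le m$. Given $x\in\cA$,
choose an orbit $x_{-t_m},\dots,x_0=x$ in $\cA$. It has at most $m-1$ breaks
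between blocks, so one of the $m$ time intervals $[-t_{i+1},-t_i]$ contains no
break. During that interval the orbit stays in one ball $B(p,\rho_p)$. Write
$t=t_i$ and $T=t_{i+1}=bt+t$. Lemma \ref{shadow} gives $y\in\sigma_p(I)$ with
\begin{equation}\label{track}
\|\Psi^jy-x_{j-T}\|\le
\begin{cases}
C_0\kappa^j,&0\le j\le bt,\\
C_0\kappa^{bt}L^{j-bt}\le C_02^{-n},&bt\le j\le T.
\end{cases}
\end{equation}
The second line follows from the first by the Lipschitz bound, once
$C_02^{-n}\le r_0$. Note that $T\le K_*n$, where $K_*=(b+1)^m$ is fixed.

\emph{Step 2: counting.} Let $\eta>0$, and take $\rho$ from Lemma \ref{yomdin}.
Split each orbit segment in $\cA$ of a given length $l\le K_*n$ into at most
$m(\rho/8)$ blocks of diameter less than $\rho/8$. Fix a finite cover of $\cA$ by
sets of diameter less than $\rho/8$. Label the segment by its break times and by
members of the cover containing the first point of each block. There are at most
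$Cn^{m(\rho/8)}$ labels, and two segments with the same label stay within
$\rho/2$ of each other. Choose one segment for each label.

Choose $j_0$ with $C_0\kappa^{j_0}\le\rho/2$. By (\ref{track}), for large $n$ the
orbit of $\Psi^{j_0}y$ stays within $\rho$ of one of the chosen segments for
$T-j_0$ steps. Apply Lemma \ref{yomdin} to $\sigma=\Psi^{j_0}\circ\sigma_p$ with
$r=2^{-n}$. There are finitely many choices of $p$ and $m$ choices of $T$, and
$\|\Psi^Ty-x\|\le C_02^{-n}$. Hence $\cA$ is covered by
$$Cn^{m(\rho/8)}e^{\eta K_*n}2^{nN}$$
balls of radius $(1+C_0)2^{-n}$. Thus $\dim_B\cA\le N+\eta K_*/\log2$. Since
$K_*$ does not depend on $\eta$, the theorem follows.
\end{proof}

\section{The Exact Dimension}\label{sec_exact}

Throughout this section we assume that
\begin{equation}\label{G}
M\text{ is flat,}\qquad\text{or}\qquad
M\text{ is a round sphere and }\lambda<48\nu\gamma .
\end{equation}
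In the flat case $M$ may have a boundary. We work in $\cH_0$.

\begin{lemma}\label{gradient}
There are $c,\delta>0$ such that $E'\le-c\cD$ whenever $|d|\le1+\delta$. The
equilibria in $\cH_0$ are the points $(0,d_*)$ with $d_*$ critical for
$\mathcal E$, and $E$ takes finitely many values on them. Orbits in $\cA_0$
satisfy
\begin{equation}\label{length}
\|z_t\|_{V'}\le C\sqrt{\cD},\qquad\int_{-\infty}^\infty\sqrt{\cD}\,dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
In the flat case $\cR=0$. On the sphere, let $J$ be rotation by a right angle.
Every $v\in W^1$ equals $J\operatorname{grad}\psi$ with $\int\psi=0$, and
$R(e_i,v)d=-K(e_i\psi)Jd$. Integrating by parts,
\begin{equation}\label{sphere}
\cR(v,d)=K\int_M\psi\,g(Jd,\hat\Delta d)=K\int_M\psi\,g(Jd,\mu).
\end{equation}
If $\psi$ is a spherical harmonic of degree $l$, then
$2\|\Def v\|^2=\sigma(\sigma-2K)\|\psi\|^2$ with $\sigma=Kl(l+1)$. The Killing
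fields correspond to $l=1$. So $\|\Def v\|^2\ge12K^2\|\psi\|^2$ when $\Pi v=0$,
and therefore
$$\lambda|\cR(u,d)|\le\frac{\lambda}{\sqrt{12}}\|d\|_{L^\infty}\|\Def u\|\|\mu\|
\le\|d\|_{L^\infty}\Big(\frac{\lambda}{48\nu\gamma}\Big)^{1/2}\cD .$$
This proves the first assertion.

By (\ref{korn}), (\ref{force}) and (\ref{sphere}), we have
$\|z_t\|_{V'}\le C\sqrt\cD$ on sets bounded in $C^\infty$. Thus the equilibria
are exactly the points where $\cD=0$, that is, where $u=0$ and $\mu=0$.

The functional $\mathcal E$ is a polynomial on $\bar h+H^1_0$, with Fredholm
Hessian. The {\L}ojasiewicz-Simon inequality \cite{Si,C}, which was applied to
this system in \cite{W}, gives for each critical point $d_*$ an exponent
$\theta\in(0,\frac12]$ such that
$|\mathcal E(d)-\mathcal E(d_*)|^{1-\theta}\le C\|\mu\|$ for $d$ near $d_*$ in
$H^1$. In particular $E$ is locally constant on the compact set of equilibria, so
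it takes a finite set $\Sigma$ of values there.

The function $\cD$ is continuous on $\cA_0$ and positive away from the
equilibria. By compactness there is one $\theta$ such that
$\operatorname{dist}(E,\Sigma)^{1-\theta}\le C\sqrt\cD$ on all of $\cA_0$. Hence
$\sqrt\cD\le-CE'\operatorname{dist}(E,\Sigma)^{\theta-1}$ at almost every time
when $\cD>0$. The function $\operatorname{dist}(\cdot,\Sigma)^{\theta-1}$ is
locally integrable, so (\ref{length}) follows.
\end{proof}

For a critical point $d_*$, let $\ind d_*$ and $\nul d_*$ be the numbers of
negative and zero eigenvalues of the Hessian $\cL=-\hat\Delta+f'(d_*)$. Let
$\cH^u$ and $\cH^{cu}$ be the spectral subspaces of $DS(1)(0,d_*)$ in $\cH_0$ for
$|\zeta|>1$ and $|\zeta|\ge1$. The linearization of (\ref{lc}) is not
self-adjoint, so the next lemma needs an argument.

\begin{lemma}\label{index}
We have
$$\ind d_*\le\dim\cH^u\le\dim\cH^{cu}\le\ind d_*+\nul d_*.$$
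If $d_*\not\equiv0$, then $\ind d_*+\nul d_*\le N(\epsilon)$.
\end{lemma}

\begin{proof}
Let $w(t)=(v,e)$ solve the linearized equation, and put
$Q(w)=\frac12\|v\|^2+\frac\lambda2\langle\cL e,e\rangle$. Apply $E'\le-c\cD$ to
$S(t)((0,d_*)+sw(0))$ and expand to second order in $s$. This is allowed for
$t>0$ by Proposition \ref{prop1}, because $|d_*|\le1$. We obtain
$$Q'\le-c(\|v\|^2+\|\cL e\|^2)\le-c'|Q|,$$
where the last step holds because $\cL$ has discrete spectrum.

Solutions in $\cH^{cu}$ grow at most polynomially backward in time. A positive
value of $Q$ would grow exponentially backward, so $Q\le0$ on $\cH^{cu}$.
Solutions in the spectral complement of $\cH^u$ grow subexponentially forward in
time. A negative value of $Q$ would grow exponentially forward, so $Q\ge0$ on that
complement. These two facts give the first assertion.

For the second, write
$$\langle\cL e,e\rangle=\big(\|\nabla e\|^2-\epsilon^{-2}\|e\|^2\big)
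+\epsilon^{-2}\int_M\big(|d_*|^2|e|^2+2g(d_*,e)^2\big).$$
Let $e\ne0$ be orthogonal to the first $N(\epsilon)$ eigenfields of
$-\hat\Delta$. Both terms are then nonnegative. If the first vanishes, $e$ is an
eigenfield, hence real analytic in the interior, and it cannot vanish on the open
set $\{d_*\ne0\}$. So $\cL$ is positive definite on a subspace of codimension
$N(\epsilon)$.
\end{proof}

\begin{thm}\label{thm4}
Assume (\ref{G}), and let $\epsilon>0$ be arbitrary. If $M$ is closed, then
$$\dim_H\cA_0=\dim_B\cA_0=N(\epsilon),$$
and in the flat case the same holds for every $\cA_X$. If
$\partial M\ne\emptyset$, then
$$\max_{d_*}\ind d_*\le\dim_H\cA_0\le\dim_B\cA_0
\le\max_{d_*}(\ind d_*+\nul d_*)\le N(\epsilon),$$
where $d_*$ runs over the critical points of $\mathcal E$.
\end{thm}

\begin{proof}
The lower bounds follow from Theorem \ref{thm2}, Lemma \ref{index} and the
unstable manifold theorem. For the upper bounds we apply Theorem \ref{thm3} to
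$\Psi=S(1)$ on $\cH_0$. By (\ref{length}), condition (i) holds for the metric of
$V'$. By Lemma \ref{gradient}, the fixed points of $\Psi$ are the equilibria.

If $\partial M\neq\emptyset$, then no $d_*$ vanishes identically. Lemma
\ref{index} gives (a) at every equilibrium with $N=\max(\ind d_*+\nul d_*)$, and
we are done.

Let $M$ be closed and put $N=N(\epsilon)$. Lemma \ref{index} gives (a) at every
equilibrium other than $0$. At $0$, condition (a) fails when $\epsilon^{-2}$ is
an eigenvalue of $-\hat\Delta$, so we verify (b) instead.

Pairing the equation $\mu=0$ with $d_*$ gives
$\mathcal E(d_*)=\mathcal E(0)-\|d_*\|_{L^4}^4/(4\epsilon^2)$. By (\ref{length}),
every complete orbit in $\cA_0$ converges to an equilibrium as $t\to-\infty$.
Hence $G=E(0)-E$ is nonnegative on $\cA_0$ and vanishes only at $0$. The sets
$\mathcal U_\tau=\{z\in\cA_0:G<\tau\}$ are therefore backward invariant
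neighborhoods of $0$ in $\cA_0$, and they shrink to $\{0\}$ as $\tau\to0$. Since
$\Sigma$ is finite, for small $\tau$ all backward orbits from $\mathcal U_\tau$
converge to $0$.

Let $d_-$ be the projection of $d$ onto the first $N$ eigenfields. We have
$$G+\tfrac12\|u\|^2+\frac{\lambda}{4\epsilon^2}\|d\|_{L^4}^4
=\frac\lambda2\big(\epsilon^{-2}\|d\|^2-\|\nabla d\|^2\big)\le C\|d_-\|^2 .$$
Projecting $\mu=(\hat\Delta+\epsilon^{-2})d-\epsilon^{-2}|d|^2d$ onto the same
eigenfields, we get
$$\|\mu\|\ge c\|d_-\|-C\|d\|_{L^4}^3\ge c\|d_-\|-C\|d_-\|^{3/2}.$$
For small $\tau$ it follows that $G\le C\|d_-\|^2\le C\cD$ on $\mathcal U_\tau$.
Thus $G'\ge c\cD\ge c'G$, and $G(t)\le\tau e^{c't}$ for $t\le0$ along orbits with
$z(0)\in\mathcal U_\tau$. Moreover $\sqrt\cD\le CG'/\sqrt G$, so
$\|z(t)\|_{V'}\le C\sqrt{G(t)}$ by (\ref{length}). Interpolating with the bound
in $V$ gives
\begin{equation}\label{backward}
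\|z(t)\|_\cH\le C\tau^{1/4}e^{c't/4},\qquad t\le0 .
\end{equation}

The operator $D\Psi(0)$ has exactly $N$ eigenvalues of modulus greater than one.
Fix $a\in(1,e^{c'/4})$ smaller than all of them. Consider the Banach space of
sequences $(z_{-j})_{j\ge0}$ with norm $\sup_ja^j\|z_{-j}\|_\cH$. The map
$(z_{-j})\mapsto(z_{-j}-\Psi z_{-j-1})$ is smooth on a neighborhood of zero in
this space. Its derivative at zero is onto and has an $N$-dimensional kernel. So
the small backward orbits form a smooth $N$-dimensional manifold; this is Irwin's
construction of the unstable manifold \cite{I}. By (\ref{backward}), for small
$\tau$ its image under $(z_{-j})\mapsto z_0$ contains $\mathcal U_\tau$. This
proves (b).

Finally, on a closed flat surface every $X\in\cK$ is parallel. Let $\varphi_t$ be
its flow. The Galilean transformation
$(u,d)\mapsto(X+\varphi_{t*}u,\varphi_{t*}d)$ maps solutions to solutions, and
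$\cA_0$ is invariant under isometries. Hence $\cA_X=(X,0)+\cA_0$.
\end{proof}

On the torus $(\mathbb R/2\pi\mathbb Z)^2$, the dimension is thus
$2\,\#\{k\in\mathbb Z^2:|k|<1/\epsilon\}$ for all $\nu,\lambda,\gamma$. On the
unit sphere, the eigenvalues of $-\hat\Delta$ are $l(l+1)-1$ with multiplicity
$2(2l+1)$, for $l\ge1$. When $\lambda<48\nu\gamma$ the dimension is $2n(n+2)$,
where $n\geq0$ is the largest integer with $n(n+1)<1+\epsilon^{-2}$.

\section{Curvature Can Raise the Dimension}\label{sec_curved}

On a surface of variable curvature, the term $\cR$ in (\ref{force}) can drive the
fluid. We use it to produce an unstable Kolmogorov flow. Such flows are a
classical source of lower bounds for the Navier-Stokes attractor \cite{BV}.

\begin{thm}\label{thm5}
Fix $\epsilon,\nu>0$ and an integer $m\geq1$. Every $C^\infty$ neighborhood of the
flat metric on $(\mathbb R/2\pi\mathbb Z)^2$ contains a metric with $\cK=\{0\}$
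such that $\dim_H\cA_0\ge m$ for suitable $\lambda$ and $\gamma$. Since
$N(\epsilon)$ is bounded near the flat metric, (\ref{main}) is false in general.
\end{thm}

\begin{proof}
Put $k=m+1$, $\xi=(n,n+k)$ and $\xi'=(n,n)$, and let
$$\phi=\cos(\xi\cdot x)+\cos(\xi'\cdot x),\qquad g=e^{2\delta\phi}|dx|^2 .$$
A Killing field of $g$ is conformal, hence constant, and for $\delta\ne0$ it must
annihilate $\phi$. So $\cK=\{0\}$.

Use the frame $e^{-\delta\phi}\partial_j$ to regard $d$ as a complex function.
The connection becomes $\mathrm d+i\delta a$, with
$a=-\partial_2\phi\,\mathrm dx^1+\partial_1\phi\,\mathrm dx^2$. The system is
invariant under $d\mapsto e^{i\theta}d$ and under $x\mapsto-x$. We restrict to the
invariant class in which $u=J\operatorname{grad}\psi$, the functions $\psi$ and
$d$ are even, and $\psi$ is taken modulo constants.

Set $\lambda=\lambda_0\delta^{-2}$ and $d=e^{i\gamma\delta\tau t}(1+\delta e)$,
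with $\tau\in\mathbb R$. With $b=\mathrm de+ia(1+\delta e)$, the system becomes
\begin{subequations}\label{scaled}
\begin{gather}
u_t+\nabla_uu+\operatorname{grad}p=\nu\Div\Def u
-\lambda_0\Div\operatorname{Re}(b\otimes\bar b),\label{scaled.a}\\
\gamma^{-1}\big(e_t+b(u)\big)+i\tau(1+\delta e)
=\delta^{-1}\big[\hat\Delta(1+\delta e)-f(1+\delta e)\big].\label{scaled.b}
\end{gather}
\end{subequations}
We take the curl of (\ref{scaled.a}) and normalize by
$\int\operatorname{Im}e\,dx=0$. The stationary problem is then an equation for
$(\psi,e,\tau)\in H^2\times H^2\times\mathbb R$, with values in
$H^{-2}\times L^2$ and first component of mean zero. It depends smoothly on
$(\delta,\gamma^{-1})$ near $(0,0)$.

\emph{The limit problem.} At $(\delta,\gamma^{-1})=(0,0)$, equation
(\ref{scaled.b}) reads $\Delta e-2\epsilon^{-2}\operatorname{Re}e-i\tau=0$. The
left side is an isomorphism in the normalized variables $(e,\tau)$, so $e=0$ and
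$\tau=0$. Then (\ref{scaled.a}) is the flat Navier-Stokes equation with force
$-\lambda_0\Div(a\otimes a)$. The curl of this force is
$$-\lambda_0\,a\cdot\nabla\Delta\phi=\beta\big[\cos kx_2-\cos((\xi+\xi')\cdot x)\big],
\qquad\beta=\tfrac12\lambda_0nk^2(2n+k).$$
If $\beta$ is kept fixed by the choice of $\lambda_0$, this converges in $H^{-2}$
to $\beta\cos kx_2$ as $n\to\infty$.

The force with curl $\beta\cos kx_2$ has a steady solution whose stream function
is a multiple of $\cos kx_2$. By the theorem of Meshalkin and Sinai \cite{MS} and
Yudovich \cite{Yu}, for each $l$ with $0<l<k$ and all large $\beta$, the
linearization has an unstable eigenfunction $e^{ilx_1}\chi_l(x_2)$. Adding its
reflection under $x\mapsto-x$ gives an even eigenfunction. So there are at least
$m$ unstable eigenvalues in our class, counted with multiplicity. By the analytic
Fredholm theorem, zero is an eigenvalue only for a discrete set of $\beta$. Fix a
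large $\beta$ outside this set. For large $n$, the steady state persists, remains
nondegenerate, and keeps at least $m$ unstable eigenvalues. Fix such an $n$.

\emph{Perturbation.} At $(0,0)$ the derivative of the stationary problem is block
triangular and invertible. The implicit function theorem gives a stationary
solution $(\psi,e,\tau)$ of (\ref{scaled}) for all small $\delta>0$ and
$\gamma^{-1}>0$. It is an equilibrium of the semigroup obtained by composing
$S(t)$ with the rotation $d\mapsto e^{-i\gamma\delta\tau t}d$.

Linearize (\ref{scaled}) in $(\psi,e,\tau)$, keeping the normalization, and
replace $\partial_t$ by $\zeta$. The variation of $\tau$ adds a multiple of the
neutral direction $(0,i(1+\delta e))$. So the resulting Fredholm pencil describes
the eigenvalue problem of the equilibrium modulo that direction. The pencil is
norm continuous in $(\delta,\gamma^{-1})$. At $(0,0)$ it is block triangular, its
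director block is invertible and independent of $\zeta$, and its other block is
the Navier-Stokes pencil above.

The operator Rouch\'e theorem \cite{GS} says that the total multiplicity of
characteristic values inside a contour is stable under small perturbations. Hence
at least $m$ eigenvalues with $\operatorname{Re}\zeta>0$ persist. The unstable
manifold of the equilibrium has dimension at least $m$, and its points lie on
bounded complete orbits of $S(t)$. It is therefore contained in $\cA_0$. Taking
$\delta$ small puts $g$ in the given neighborhood.
\end{proof}

\section{Concluding Remarks}

\noindent
{\bf The constant on curved surfaces.}
Theorem \ref{thm5} chooses $\lambda$ and $\gamma$ after $\epsilon$. It leaves open
whether $\epsilon^2\dim_B\cA_X\to|M|/(2\pi)$ on every closed surface, for fixed
$\nu,\lambda,\gamma$. Outside the cases of Theorem \ref{thm4}, we have proved only
the lower bound with this constant and an upper bound of the same order. We do
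not know whether the condition $\lambda<48\nu\gamma$ is needed on the sphere.

\medskip\noindent
{\bf Surfaces with boundary.}
There is no general lower bound when $\partial M\ne\emptyset$. If $M$ is a
star-shaped planar domain and $h$ is constant, Pohozaev's identity gives
$\int F(d_*)=0$ at every critical point. Then $d_*$ is harmonic and equals $h$,
so the attractor is a single point for every $\epsilon$.

\medskip\noindent
{\bf Other gradient systems.}
Suppose that a smooth map has a strict Lyapunov function on its compact global
attractor, and finitely many fixed points, all hyperbolic with finite-dimensional
unstable spaces. An orbit in the attractor then spends a bounded number of steps
outside small neighborhoods of these points. During each visit to such a
neighborhood, its distance to the fixed point is bounded by the sum of two
geometric sequences. So Theorem \ref{thm3} applies, and the box and Hausdorff
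dimensions both equal the largest unstable dimension, however the invariant
manifolds intersect.

\end{document}
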